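\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dual}{^{\vee}}
\newcommand{\kb}{{\mathcal B}}
\newcommand{\kh}{{\mathcal H}}
\newcommand{\km}{{\mathcal M}}
\newcommand{\kn}{{\mathcal N}}
\newcommand{\ko}{{\mathcal O}}
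\newcommand{\kp}{{\mathcal P}}
\newcommand{\kx}{{\mathcal X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title[Tate-Shafarevich classes on Calabi-Yau threefolds]{Tate-Shafarevich classes of order up to eleven on Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct, for every $N$ with $6 \leq N \leq 11$, a simply connected
Calabi-Yau threefold of Picard number three with a flat genus one fibration
over $\PP^1 \times \PP^1$, without multiple fibers, whose smallest
multisection has degree $N$. The fibration defines an element of order
exactly $N$ in the Tate-Shafarevich group of its Jacobian. Such fibrations
over a smooth base were known only for $N \leq 5$, and our examples show
that $6$ is not an upper bound for the order of a Tate-Shafarevich class. The
fibers are the zero loci of the sections of a rank two vector bundle on a
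cubic threefold or on a prime Fano threefold of genus $12$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Calabi-Yau threefold and $\pi: X \to B$ a flat genus one
fibration over a smooth projective surface. The generic fiber of $\pi$ is a
torsor under its Jacobian $J$, and two integers measure how far it is from
being trivial. The \emph{index} is the least degree of a multisection, and
the \emph{period} is the order of the class $[X]$ in $H^1(\CC(B),J)$. If
$\pi$ has no multiple fibers, then $[X]$ belongs to the Tate-Shafarevich group
$\Sha_B(J)$. In this paper, we show that for each
$$N \in \{6,7,8,9,10,11\}$$
there is a simply connected $X$ with such a fibration over
$B=\PP^1 \times \PP^1$, without multiple fibers, whose index and period are
both equal to $N$. In particular, $\Sha_B(J)$ contains $\ZZ/N\ZZ$. The
threefold $X$ has Picard number three, the least possible over this base. The
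precise statement is Theorem \ref{thm:main}.

The main tool is a globally generated rank two bundle $E$ with determinant
$-K_Z$ on a Fano threefold $Z$ of Picard number one. The zero loci of its
sections form a family of genus one curves over $\PP(H^0(E))$, whose Hodge
bundle is $\ko(2)$. On a quadric surface, $\ko(2)$ is the anticanonical
bundle, so that the restriction of the family to a quadric is Calabi-Yau. Over
each line of the quadric we find an anticanonical K3 surface of $Z$, and both
the index and the period can be read from its Picard lattice.

The Tate-Shafarevich group of an elliptic threefold was studied by Dolgachev
and Gross \cite{DG}, and controlling it is a central step in Gross's
finiteness theorem for elliptic Calabi-Yau threefolds \cite{Gross}. That
theorem does not say which indices occur. The question gained attention after
Braun and Morrison \cite{BM} brought genus one fibrations into F-theory, where
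$\Sha_B(J)$ is expected to be the discrete gauge group. Fibrations of index at
most $4$ are obtained from double covers, plane cubics and intersections of two
quadrics. Index $5$ was reached by Knapp, Scheidegger and Schimannek
\cite{KSS}, using Pfaffians and linear sections of $\mathrm{Gr}(2,5)$. Pioline
and Schimannek \cite{PS} tabulate many examples over del Pezzo surfaces, all
of index at most $5$. These constructions rest on the normal forms of genus
one curves of degree at most $5$.

A different source of examples was explored by Anderson, Grassi, Gray and
Oehlmann \cite{AGGO,AGO}, who take free quotients of elliptic Calabi-Yau
threefolds. They reach order $6$, at the price of a singular base and of
multiple fibers. In \cite{AGO} the question of the maximal order is raised,
and $\ZZ/6\ZZ$ is observed to be the largest cyclic group obtained so far. It
is still quoted as the largest known one, for threefolds and fourfolds, in
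\cite{Li}. To our knowledge, it has remained open whether a fibration without
multiple fibers over a smooth base can have index greater than $5$, and
whether a Tate-Shafarevich class can have order greater than $6$. We answer
both questions affirmatively. We do not determine the maximal order: $11$ is
the limit of our construction, see Remark \ref{rem:limit}.

Rank two bundles associated with genus one curves on Fano threefolds have been
much studied, see for example Brambilla and Faenzi \cite{BF} and Ciliberto,
Flamini and Knutsen \cite{CFK}. We need a globally generated bundle together
with a K3 surface of prescribed Picard lattice, so we construct the surface
first and derive the bundle from it. For this we use Takeuchi's link between a
quadric and a Fano threefold of genus $12$, in the form given by Kuznetsov and
Prokhorov \cite{KP}, and a theorem of Beauville \cite{Beau}. It then remains
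to exclude multiple fibers. Since we have no equations for the curves, we do
this by a dimension count: a multiple curve forces the anticanonical surfaces
containing it to be very singular, and there are too few such surfaces.

The paper is organized as follows. In Section 2, we construct the K3 surfaces,
the bundles and the families of genus one curves. In Section 3, we prove that
multiple curves occur in codimension at least three. In Section 4, we restrict
the families to a quadric and compute the invariants of the resulting
threefolds. A lattice computation is postponed to the Appendix.

All varieties are defined over $\CC$. A Calabi-Yau threefold is a smooth
projective threefold with trivial canonical bundle and $H^1(\ko)=0$. We write
$\PP(V)$ for the space of lines in $V$.

\section{Genus one curves on Fano threefolds}\label{sect:curves}

Fix an integer $N$ with $6 \leq N \leq 11$. Throughout the paper, $Z$ is a
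smooth cubic threefold if $N=6$, and a smooth prime Fano threefold of genus
$12$ if $N \geq 7$. In both cases $\Pic(Z)=\ZZ h$ with $h$ very ample, and we
set $L:=-K_Z$. The bundle $L$ is very ample and embeds $Z$ as an intersection
of quadrics. This is clear for the cubic, where $L=2h$; for genus $12$ see
\cite{IP} or the proof of \cite[Lemma 2.4]{KP}. We denote by $d$ the
$L$-degree of a curve of $h$-degree $N$, and set $n:=h^0(L)-d$. The following
table collects the numerical data, $e(Z)$ being the topological Euler number.

\medskip
\begin{center}
\begin{tabular}{lcccccc}
\toprule
 & $L$ & $L^3$ & $h^0(L)$ & $e(Z)$ & $d$ & $n$ \\
\midrule
$N=6$ & $2h$ & $24$ & $15$ & $-6$ & $12$ & $3$ \\
$7 \leq N \leq 11$ & $h$ & $22$ & $14$ & $4$ & $N$ & $14-N$ \\
\bottomrule
\end{tabular}
\end{center}
\medskip

In this section, we construct on a suitable $Z$ a flat family of genus one
curves of degree $N$ parameterized by $\PP^n$. Notice that $n \geq 3$.

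\subsection{Anticanonical surfaces of Picard number two}

We will use the following standard facts on K3 surfaces.
\begin{enumerate}
\item[(a)] Every even lattice of signature $(1,\rho-1)$ with $\rho \leq 10$ is
the Picard lattice of a K3 surface \cite[Corollary 2.9]{Mor}.
\item[(b)] An ample class of square $6$, with respect to which there is no
curve of degree at most $3$, embeds the surface in $\PP^4$ as a complete
intersection of a quadric and a cubic \cite{SD}.
\item[(c)] On a projective K3 surface without $(-2)$-curves, a primitive class
$D$ of positive degree with $D^2 \geq 0$ is base point free and satisfies
$H^1(\ko(D))=0$. If $D^2=0$, then $|D|$ is a pencil whose general member is a
smooth connected curve of genus one \cite{SD}.
\end{enumerate}
We also need two results on Fano threefolds. A smooth rational sextic in
$\PP^4$ is \emph{quadratically normal} if the quadrics containing it form
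exactly a pencil.

\begin{theorem}[{\cite[Theorems 2.2 and 2.6]{KP}}]\label{thm:link}
Let $Q \subset \PP^4$ be a smooth quadric with hyperplane class $a$, and
$\Gamma \subset Q$ a smooth rational quadratically normal sextic. Let $Q'$ be
the blow-up of $Q$ along $\Gamma$, with exceptional divisor $G$. Then
$-K_{Q'}$ is base point free, and there is a flop $Q' \dashrightarrow Z'$,
where $Z'$ is the blow-up of a smooth conic in a smooth prime Fano threefold
$Z$ of genus $12$. The pull-back of $h$ corresponds to $5a-2G$, and the
exceptional divisor of $Z' \to Z$ corresponds to $2a-G$.
\end{theorem}

\begin{theorem}[\cite{Beau}]\label{thm:beauville}
The forgetful morphism from the stack of pairs $(Z,S)$, where $Z$ is a smooth
prime Fano threefold of genus $12$ and $S \in |h|$ is smooth, to the stack of
polarized K3 surfaces of degree $22$ is smooth.
\end{theorem}

\begin{proposition}\label{prop:K3}
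One can choose $Z$ so that it contains a smooth surface $S \in |L|$ with
$$\Pic(S)=\ZZ h \oplus \ZZ f, \qquad f^2=0, \qquad h.f=N.$$
\end{proposition}
\begin{proof}
Suppose first that $N=6$. By (a), there is a K3 surface $S$ whose Picard
lattice has a basis $h,f$ with $h^2=h.f=6$ and $f^2=0$. All intersection
numbers are divisible by $6$. Hence there are no $(-2)$-classes, we may assume
that $h$ is ample, and (b) applies. A general cubic containing $S$ is smooth
along $S$, because $S$ is a smooth complete intersection, and it is smooth
elsewhere by Bertini's theorem. We take it as $Z$.

Let now $7 \leq N \leq 11$, and let $\Lambda$ be the lattice with basis
$a,q,f$ and Gram matrix
\begin{equation}\label{eq:gram}
\begin{pmatrix} 6 & 6 & N-2 \\ 6 & -2 & 1 \\ N-2 & 1 & 0 \end{pmatrix}.
\end{equation}
By (a) and Lemma \ref{lem:lattice} (1), there is a K3 surface $T$ with
$\Pic(T)=\Lambda$. Using reflections and a change of sign, we may assume that
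$a$ is nef. Lemma \ref{lem:lattice} (2) shows that $a$ is ample and that $T$
has no curve of degree at most $3$. By (b), $T$ is the intersection of a
quadric $Q \subset \PP^4$ with a cubic. The quadric is smooth, for otherwise
it would contain a plane, and $T$ would contain a plane cubic.

The classes $q$ and $2a-q$ have square $-2$ and degree $6$, so they are
effective. A divisor of degree $6$ on $T$ is integral, since there is no curve
of degree at most $3$. Thus both classes are represented by smooth rational
sextics. Let $\Gamma$ be the one of class $2a-q$. Since $T$ is projectively
normal and lies on a unique quadric,
$$h^0(\PP^4,I_\Gamma(2)) = 1+h^0(T,\ko_T(q))=2.$$
We can then apply Theorem \ref{thm:link} to $\Gamma \subset Q$.

The strict transform of $T$ in $Q'$ is isomorphic to $T$ and belongs to
$|-K_{Q'}|$. The divisor $G$ cuts $\Gamma$ on it, so that the classes
$-K_{Q'}$, $5a-2G$ and $2a-G$ restrict to
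$$a+q, \qquad a+2q, \qquad q,$$
respectively. We have $(a+q)^2=16$, so a curve in $T$ orthogonal to $a+q$ would
be a $(-2)$-curve. Lemma \ref{lem:lattice} (3) excludes this. Hence $T$
contains no flopping curve, and, being anticanonical, it meets none. We may
therefore regard $T$ as a smooth anticanonical divisor of $Z'$.

The exceptional divisor of $Z' \to Z$ meets $T$ in the irreducible curve of
class $q$. This curve is not contracted, because $(a+2q).q=2$. So $T$ contains
no ruling of the exceptional divisor, and it meets each ruling in one reduced
point, the anticanonical degree of a ruling being $1$. It follows that
$T \to Z$ is a closed embedding. Its image is a smooth member of $|h|$, on
which $h=a+2q$ and $h.f=N$.

Since $h,q,f$ is a basis of $\Lambda$, the sublattice $\ZZ h \oplus \ZZ f$ is
primitive. A very general small deformation $S$ of $T$ on which $h$ and $f$
stay algebraic has this sublattice as its Picard group. By Theorem
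\ref{thm:beauville}, $S$ is a hyperplane section of a deformation of $Z$.
\end{proof}

From now on, $Z$ is fixed as in Proposition \ref{prop:K3}.

\subsection{Admissible curves}

\begin{definition}\label{def:admissible}
A smooth connected curve $C \subset Z$ of genus one with $h.C=N$ is
\emph{admissible} if $I_C \otimes L$ is globally generated and
$$H^1(I_C \otimes L)=0, \qquad H^0(I_C \otimes L(-h))=0.$$
\end{definition}

For such a curve, $I_C \otimes L$ has no higher cohomology, and
$h^0(I_C \otimes L)=h^0(L)-d=n$. By cohomology and base change, admissible
curves form an open subset of $\Hilb(Z)$.

\begin{lemma}\label{lem:admissible}
Let $S$ be as in Proposition \ref{prop:K3}. A general member $C$ of $|f|$ is
admissible.
\end{lemma}
\begin{proof}
The surface $S$ has no $(-2)$-class. We have seen this for $N=6$. For
$N \geq 7$, the equation $(xh+yf)^2=-2$ reads $x(11x+Ny)=-1$, and it would
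force $N$ to divide $12$. The class $L-f$ is primitive of positive degree, and
its square is $0$ if $N=6$ and $22-2N$ if $N \geq 7$. So (c) applies to $f$
and to $L-f$. Consider the exact sequence
$$0 \longrightarrow \ko_Z \longrightarrow I_C \otimes L \longrightarrow
\ko_S(L-f) \longrightarrow 0.$$
As $H^1(\ko_Z)=0$, the sheaf $I_C \otimes L$ is globally generated and has no
$H^1$. For the last condition we twist the sequence by $-h$. The class $L-h-f$
is nonzero of degree at most $0$, hence it is not effective.
\end{proof}

We fix one such curve $C_0 \subset S$, and an irreducible component $\kh$
through $C_0$ of the set of admissible curves, with its reduced structure. The
usual lower bound for the dimension of the Hilbert scheme gives
\begin{equation}\label{eq:dimH}
\dim \kh \geq \chi(\kn_{C_0/Z}) = d.
\end{equation}

\subsection{The family of zero loci}\label{subsect:family}

Let $C$ be admissible. We have $\det \kn_{C/Z} \cong L|_C$ and
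$H^1(L^{-1})=H^2(L^{-1})=0$. The Serre construction
\cite[Theorem 1.1 and Remark 1.1.1]{Har} then gives a rank two bundle $E=E_C$
with $\det E=L$ and an exact sequence
\begin{equation}\label{eq:serre}
0 \longrightarrow \ko_Z \longrightarrow E \longrightarrow I_C \otimes L
\longrightarrow 0.
\end{equation}
For a nonzero section $s$ of $E$, we denote its zero scheme by $F_s$. We set
$$P:=\PP(H^0(E)), \qquad
\kx:=\{(x,[s]) \in Z \times P \, \vert \, s(x)=0\},$$
and we let $\pi: \kx \to P$ be the projection.

\begin{lemma}\label{lem:family}
With these notations, the following holds.
\begin{enumerate}
\item The bundle $E$ is globally generated and $P \cong \PP^n$. Moreover,
$H^0(E(-h))=0$, and $H^i(E\dual)=0$ for all $i$.
\item The variety $\kx$ is smooth and $\pi$ is flat. Every fiber $F_s$ is a
local complete intersection curve of degree $N$, with trivial dualizing sheaf
and $h^0(\ko_{F_s})=1$.
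\item The curve $F_s$ determines $E$ up to isomorphism, and the morphism
$P \to \Hilb(Z)$ is finite.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first three statements follow from (\ref{eq:serre}). Twisting by
$L^{-1}$, we get $0 \to \omega_Z \to E\dual \to I_C \to 0$, whence
$H^0(E\dual)=H^1(E\dual)=0$. Since $E \otimes \omega_Z \cong E\dual$, Serre
duality gives the two remaining vanishings.

(2) By global generation, $\kx$ is a $\PP^{n-2}$-bundle over $Z$, so it is
smooth of dimension $n+1$. No nonzero section vanishes on a divisor, because
$\Pic(Z)=\ZZ h$ and $H^0(E(-h))=0$. Hence all fibers of $\pi$ have pure
dimension one, and $\pi$ is flat. The dualizing sheaf of $F_s$ is trivial by
adjunction. The Koszul sequence
$0 \to \omega_Z \to E\dual \to I_{F_s} \to 0$ yields $H^1(I_{F_s})=0$ and
$H^2(I_{F_s}) \cong \CC$. The first equality gives $h^0(\ko_{F_s})=1$.

(3) The bundle $E$ is a nonsplit extension of $I_{F_s} \otimes L$ by $\ko_Z$,
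and
$$\Ext^1(I_{F_s} \otimes L,\ko_Z) \cong H^2(I_{F_s})\dual \cong \CC.$$
The morphism $P \to \Hilb(Z)$ is not constant, since the curves $F_s$ cover
$Z$. A nonconstant morphism from a projective space is finite.
\end{proof}

To a line $\ell \subset P$, spanned by $s$ and $s'$, we associate the surface
$$S_\ell:=\{s \wedge s'=0\} \in |L|.$$
The map $s' \mapsto s \wedge s'$ identifies $H^0(E)/\CC s$ with
$H^0(I_{F_s} \otimes L)$. So the lines through $[s]$ correspond to the members
of $|I_{F_s} \otimes L| \cong \PP^{n-1}$.

\begin{lemma}\label{lem:pencil}
The curve $F_s$ is a Cartier divisor on $S_\ell$ if and only if $s$ and $s'$
have no common zero. In this case, the projection $\pi^{-1}(\ell) \to S_\ell$
is an isomorphism, and the fibers of $S_\ell \to \ell$ form the complete linear
system $|F_s|$.
\end{lemma}
\begin{proof}
Write $s=(u,v)$ and $s'=(u',v')$ near a point $x$ of $F_s$. The ideal $(u,v)$
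needs two generators, and it becomes principal modulo $uv'-vu'$ exactly when
$s'(x) \neq 0$. This gives the first statement. If there is no common zero, we
may assume near any point of $Z$ that $s'=(1,0)$, up to exchanging $s$ and
$s'$. There $\pi^{-1}(\ell)$ is given by $u+t=v=0$, where $t$ is an affine
coordinate on $\ell$, and $S_\ell$ by $v=0$. Finally, the pencil is complete
because all its members satisfy $h^0(\ko)=1$.
\end{proof}

We call a line $\ell$ \emph{good} if $S_\ell$ is smooth and
$\Pic(S_\ell)=\ZZ h \oplus \ZZ f$, where $f$ is the class of the curves $F_s$
with $[s] \in \ell$.

\begin{lemma}\label{lem:good}
If $C \in \kh$ is very general, then a very general line in $P$ is good.
\end{lemma}
\begin{proof}
Take a smooth family of K3 surfaces over an irreducible base, with two line
bundles $h$ and $f$. If these form a basis of the Picard group of one member,
they do so for a very general member: its Picard number is at most two, and
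$\ZZ h \oplus \ZZ f$ stays primitive in cohomology. The pairs $(C,S')$ with
$C \in \kh$ and $S' \in |I_C \otimes L|$ form a projective bundle over $\kh$,
which contains the pair $(C_0,S)$. So, for very general $C$, there is a good
line through the point $C$ of $P$. We conclude by applying the same
observation to the smooth surfaces $S_\ell$.
\end{proof}

\section{Multiple fibers}\label{sect:multiple}

We say that a curve is \emph{multiple} if the multiplicities of its
irreducible components have a common divisor greater than $1$. This section is
devoted to the proof of the following Theorem.

\begin{theorem}\label{thm:multiple}
For a general $C \in \kh$, the points $[s] \in P$ such that $F_s$ is multiple
lie in a closed subset of codimension at least $3$.
\end{theorem}

The curve $F_s$ is \emph{generically planar} if its embedding dimension is at
most $2$ at a general point of each component. Equivalently, the derivative
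$ds_x: T_xZ \to E_x$ does not vanish identically along any component. We first
dispose of the curves that are not generically planar. The others lie on normal
anticanonical surfaces, and we will count these surfaces.

\subsection{Curves that are not generically planar}

\begin{lemma}\label{lem:nonplanar}
For every admissible $C$, the points $[s] \in P$ such that $F_s$ is not
generically planar form a constructible subset of codimension at least $3$.
\end{lemma}
\begin{proof}
Let $Y \subset \kx$ be the closed subset where $ds_x=0$. The set in question is
the locus where the fiber of $Y \to P$ has dimension one. Let $T$ be a
component of this locus. Choose an irreducible subvariety $Y_0 \subset Y$
mapping onto $T$ with one-dimensional fibers. Let $[s] \in T$ be general, and
let $W \subset H^0(E)$ be the affine tangent space to $T$ at $[s]$.

By generic smoothness, there is an irreducible curve $\Gamma \subset F_s$ such
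that $Y_0 \to T$ is a submersion at $(x,[s])$ for general $x \in \Gamma$. A
tangent vector $(v,s')$ to $\kx$ at $(x,[s])$ satisfies $ds_x(v)+s'(x)=0$. As
$ds_x=0$, every $s' \in W$ vanishes along $\Gamma$. Hence $H^0(E)/W$ generates
$E|_\Gamma$. The bundle $E|_\Gamma$ has rank two and positive degree, so it
cannot be generated by two sections. Thus $W$ has codimension at least $3$.
\end{proof}

\subsection{Singular anticanonical surfaces}

\begin{definition}
A normal surface $S' \in |L|$ is \emph{mild} if all its singular points are
rational double points, and the sum of their Milnor numbers is at most $3$.
\end{definition}

\begin{lemma}\label{lem:through}
Let $F_s$ be generically planar, and let $\ell$ be a general line through
$[s]$. Then $S_\ell$ is normal and $F_s$ is a Cartier divisor on it.
\end{lemma}
\begin{proof}
Since $E$ is globally generated of rank two, a general section $s'$ has no zero
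on the curve $F_s$. So $F_s$ is Cartier by Lemma \ref{lem:pencil}. The surface
$S_\ell$ is smooth outside $F_s$ by Bertini's theorem. At a point $x$ of $F_s$
the differential of $s \wedge s'$ is $ds_x \wedge s'(x)$, and this is nonzero
for general $s'$ as soon as $ds_x \neq 0$. Hence $S_\ell$ is smooth at some
point of each component of $F_s$. It is a hypersurface with finitely many
singular points, and therefore normal.
\end{proof}

\begin{lemma}\label{lem:mild}
If $S_\ell$ is mild and $F_s$ is a Cartier divisor on it, then $F_s$ is not
multiple.
\end{lemma}
\begin{proof}
The minimal resolution of $S_\ell$ is a K3 surface, and Lemma \ref{lem:pencil}
endows it with a genus one fibration. The pull-back of $F_s$ is a fiber in
Kodaira's list, and it is not multiple because the surface is K3. The
components of $F_s$, with their multiplicities, are obtained from those of this
fiber by omitting at most three. If the fiber is reduced, there is nothing
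to prove. Otherwise the multiplicities are
$$\begin{array}{llll}
I_k^*: & 1,1,1,1,2,\dots,2, \qquad & IV^*: & 1,1,1,2,2,2,3, \\
III^*: & 1,1,2,2,2,3,3,4, & II^*: & 1,2,2,3,3,4,4,5,6.
\end{array}$$
In each list, and for each prime $p$, at least four entries are prime to $p$.
\end{proof}

The next lemma is a variant of the familiar tangent space estimate for families
of singular divisors, compare \cite[Proposition 2.1]{KST}.

\begin{lemma}\label{lem:codim}
The normal surfaces in $|L|$ that are not mild lie in a closed subset of
codimension at least $3$.
\end{lemma}
\begin{proof}
These surfaces form a constructible set. Let $\kb$ be a smooth irreducible
locally closed subvariety of it. Near a general point $[g]$ of $\kb$, the
singular points of the surfaces move holomorphically, the rank of the Hessian
at each of them is constant, and so is the Milnor number. Let $W \subset H^0(L)$
be the affine tangent space to $\kb$ at $[g]$. We have to show that $W$ has
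codimension at least $3$. We regard $Z$ as embedded by $L$, so that the
elements of $H^0(L)$ are linear forms.

Let $g_t$ be an arc in the cone over $\kb$, with $g_0=g$ and derivative $g'$,
and let $x(t)$ be a singular point of $\{g_t=0\}$. Differentiating the
equations $g_t(x(t))=0$ and $dg_t(x(t))=0$ at $t=0$, we obtain at $x=x(0)$
$$g'(x)=0, \qquad dg'_x=-\Hess_x(g)(\dot x, -).$$
Suppose that the Hessian has rank at most $1$ at some singular point $x$. Then
every element of $W$ vanishes at $x$ and on a fixed two-dimensional subspace of
$T_xZ$. These are three independent conditions on a linear form, and we are
done.

Otherwise, all singular points are of type $A_k$, and the sum of the integers
$k$ is at least $4$. By the Morse lemma with parameters, there are local
coordinates, depending on $t$, in which $g_t=z_1z_2+z_3^{k+1}$. Hence $g'$ lies
in the Jacobian ideal $(z_1,z_2,z_3^k)$ of $g$. Thus all elements of $W$ vanish
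on the singular scheme $\Sigma$ of $\{g=0\}$, which has length at least $4$.

Assume that $W$ has codimension at most $2$. Then $\Sigma$ is contained in a
line $\lambda$. This line lies in $Z$, since $Z$ is an intersection of quadrics,
and it lies in the hyperplane $\{g=0\}$. The differential of $g$ is then a
section of $\kn_{\lambda/Z}\dual \otimes L$ which vanishes on $\Sigma$. This
bundle has degree $3$. It is globally generated, being a quotient of the
twisted conormal bundle of $\lambda$ in the projective space. So its summands
have degree at most $3$, and the section is zero. The surface $\{g=0\}$ is then
singular along $\lambda$, which contradicts normality.
\end{proof}

\subsection{Proof of Theorem \ref{thm:multiple}}

The extensions (\ref{eq:serre}) are unique up to a scalar, and they form a
family over a dense open subset $\kh'$ of $\kh$. Let $\kp \to \kh'$ be the
$\PP^n$-bundle with fibers $\PP(H^0(E_C))$, and consider the morphism
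$$z: \kp \longrightarrow \Hilb(Z), \qquad (C,[s]) \longmapsto F_s.$$
The fibers of $z$ have dimension at most $n$. Indeed, by Lemma \ref{lem:family}
(3), the curve $F_s$ determines the bundle $E_C$. The curve $C$ is the zero
scheme of a section of this bundle, and once $C$ is chosen there are finitely
many possibilities for $[s]$.

Let $\km$ be the constructible set of curves in the image of $z$ that are
multiple and generically planar. We may assume that it is not empty. Set
$$I:=\{(F,S') \in \km \times |L| \, \vert \, S' \text{ is normal and }
F \text{ is a Cartier divisor on } S'\}.$$
By Lemma \ref{lem:through}, the fiber of $I$ over $F$ is dense in
$|I_F \otimes L| \cong \PP^{n-1}$. Hence $\dim I=\dim \km+n-1$.

The projection $I \to |L|$ has countable fibers. To see this, fix a normal
surface $S' \in |L|$. Its Picard group is countable, because $H^1(\ko_{S'})=0$.
If $(F,S') \in I$, then $|F|$ is a base point free pencil on $S'$ by Lemma
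\ref{lem:pencil}. Its general member is smooth, so only finitely many members
are multiple.

By Lemma \ref{lem:mild}, no surface in the image of $I$ is mild. Lemma
\ref{lem:codim} now gives
$$\dim \km+n-1 \leq \dim |L|-3=n+d-4,$$
that is, $\dim \km \leq d-3$. Together with (\ref{eq:dimH}), this yields
$$\dim z^{-1}(\km) \leq d-3+n \leq \dim \kh'+n-3.$$
So the fiber of $z^{-1}(\km)$ over a general $C \in \kh'$ has dimension at most
$n-3$. The curves that are not generically planar are covered by Lemma
\ref{lem:nonplanar}, and the Theorem is proved. \qed

\section{The Calabi-Yau threefolds}\label{sect:CY}

In this section, we restrict the family $\pi: \kx \to P$ to a quadric surface.
Let $B$ be a smooth surface with function field $K$, and $J$ an elliptic curve
over $K$. Following \cite{DG}, the \emph{Tate-Shafarevich group} $\Sha_B(J)$ is
the subgroup of $H^1(K,J)$ formed by the torsors which, for every point $b$ of
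$B$, have a rational point over the fraction field of the strict henselization
of $\ko_{B,b}$. We can now state the main result.

\begin{theorem}\label{thm:main}
For every $N$ with $6 \leq N \leq 11$, there is a simply connected Calabi-Yau
threefold $X$ with a genus one fibration $\pi: X \to B=\PP^1 \times \PP^1$
having the following properties.
\begin{enumerate}
\item The morphism $\pi$ is flat, and no fiber is multiple.
\item We have $\Pic(X)=\ZZ h \oplus \pi^*\Pic(B)$, where $h$ has degree $N$ on
the fibers. In particular, the index of $\pi$ is $N$.
\item If $J$ is the Jacobian of the generic fiber, then $[X]$ is an element of
order exactly $N$ in $\Sha_B(J)$.
\item We have $h^{1,1}(X)=3$ and $h^{2,1}(X)=45-2N$.
\end{enumerate}
\end{theorem}

\subsection{Restriction to a quadric}

Choose $C \in \kh$ very general, so that Lemma \ref{lem:good} and Theorem
\ref{thm:multiple} hold. Let $\Delta \subset P$ be the locus of singular fibers
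of $\pi$. It is a proper closed subset, since $C$ is smooth. Recalling that
$n \geq 3$, fix a smooth quadric surface in a three-dimensional linear subspace
of $P$, one of its two rulings, and a line of that ruling. Let $B$ and
$\ell_0 \subset B$ be the translates of the quadric and of the line by a very
general element of $\mathrm{PGL}_{n+1}$. We set
$$X:=\pi^{-1}(B) \subset Z \times B,$$
and we still write $\pi$ for the projection to $B$. By Kleiman's transversality
theorem \cite{Kle}, we have the following properties.
\begin{enumerate}
\item[(i)] The scheme $X$ is smooth of dimension $3$.
\item[(ii)] No fiber of $\pi: X \to B$ is multiple.
\item[(iii)] The line $\ell_0$ is good.
\item[(iv)] No line of the chosen ruling is contained in $\Delta$.
\end{enumerate}
Here (ii) uses Theorem \ref{thm:multiple} and (iii) uses Lemma \ref{lem:good}.
For (iv), observe that the lines contained in $\Delta$ form a family of
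dimension at most $2n-4$, hence of codimension at least $2$ in the
Grassmannian, while the ruling is a curve. The morphism $\pi$ is flat with
connected fibers by Lemma \ref{lem:family}. In particular $X$ is connected, and
part (1) of Theorem \ref{thm:main} holds.

\begin{lemma}\label{lem:CY}
The threefold $X$ is simply connected with trivial canonical bundle, and
$\Pic(X)=\ZZ h \oplus \pi^*\Pic(B)$.
\end{lemma}
\begin{proof}
Let $\xi$ be the hyperplane class of $B$. The threefold $X$ is the zero scheme
of a regular section of $E \boxtimes \ko_B(\xi)$ on $Z \times B$. The
determinant of this bundle is $L+2\xi=-K_{Z \times B}$, so $K_X$ is trivial.

Let $\rho: X \to \PP^1$ be the composition of $\pi$ with the chosen ruling. Its
fibers are the surfaces $\pi^{-1}(\ell)$, with $\ell$ in the ruling. Each of
them is flat over $\ell$, with smooth connected generic fiber by (iv). Hence all
fibers of $\rho$ are integral. By (iii) and Lemma \ref{lem:pencil}, the fiber
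$S_0:=\pi^{-1}(\ell_0)$ is a K3 surface, and then so are all the smooth fibers.
Since every fiber of $\rho$ has a smooth point, \cite[Lemma 1.5]{Nori} gives an
exact sequence
$$\pi_1(S_0) \longrightarrow \pi_1(X) \longrightarrow \pi_1(\PP^1).$$
Thus $X$ is simply connected.

Consider the restriction $\Pic(X) \to \Pic(S_0)=\ZZ h \oplus \ZZ f$. It is
surjective, because $f$ is the restriction of the pull-back of a line of the
other ruling. A line bundle in the kernel has trivial first Chern class on every
smooth fiber of $\rho$, so it is trivial on these fibers. It is therefore
represented by a divisor supported on fibers of $\rho$. As these are integral,
the kernel is generated by $\rho^*\ko_{\PP^1}(1)$.
\end{proof}

The degree of any divisor of $X$ on the fibers of $\pi$ is then a multiple of
$N$, and a general member of $|h|$ is a multisection of degree $N$. This proves
part (2).

\subsection{The class in the Tate-Shafarevich group}

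\begin{lemma}\label{lem:local}
The class $[X]$ belongs to $\Sha_B(J)$.
\end{lemma}
\begin{proof}
The strict henselization at a point of $B$ receives a map from the one at any
closed point of its closure. So it is enough to consider a closed point $b$. Let
$R$ be the strict henselization of $\ko_{B,b}$, and $\Gamma$ a component of
$\pi^{-1}(b)$, of multiplicity $m$. Take a general point $x$ of $\Gamma$, and a
function $t$ on $X$ near $x$ which restricts to a local parameter on $\Gamma$.
The divisor $\{t=0\}$ is quasi-finite and flat over $B$ at $x$, and its fiber
has length $m$ there. After base change to $R$, its component through $x$ is
finite and flat of degree $m$.

By (ii), the integers $m$ have greatest common divisor $1$. Hence the generic
fiber of $\pi$ acquires a divisor of degree $1$ over the fraction field of $R$.
By Riemann-Roch, it acquires a rational point.
\end{proof}

The period of a genus one curve can be smaller than its index, so part (3)
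does not follow formally from part (2).

\begin{lemma}\label{lem:period}
The class $[X]$ has order $N$.
\end{lemma}
\begin{proof}
Let $U:=B \setminus \Delta$, and let $J^m \to U$ be the relative Picard scheme
of line bundles of degree $m$ on the fibers of $\pi$. It is smooth and proper
over $U$, and its generic fiber represents $m[X]$. The class $h$ gives a section
of $J^N$, so $N[X]=0$.

Conversely, suppose that $J^m$ has a rational section. The line $\ell_0$ meets
$U$, and the local ring of $B$ at the generic point of $\ell_0$ is a discrete
valuation ring. By properness, the section is defined at that point. We obtain a
point of degree $m$, rational over $\CC(\ell_0)$, in the Picard scheme of the
generic fiber of $S_0 \to \ell_0$. The Brauer group of $\CC(\ell_0)$ vanishes by
Tsen's theorem, so this point comes from a line bundle. The line bundle extends
to $S_0$, with degree $m$ on the fibers. Since
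$\Pic(S_0)=\ZZ h \oplus \ZZ f$ and $h.f=N$, the integer $m$ is divisible by $N$.
\end{proof}

\subsection{Hodge numbers}

We have $h^{2,0}(X)=h^{1,0}(X)=0$, so Lemma \ref{lem:CY} gives $h^{1,1}(X)=3$.
It remains to compute the Euler number. Write $\gamma:=c_2(E)$, so that
$L.\gamma=d$. The total Chern class of $B$ is $1+2\xi+2\xi^2$, and the normal
bundle of $X$ has Chern classes $L+2\xi$ and $\gamma+L\xi+\xi^2$. The normal
bundle sequence gives
\begin{align*}
c_2(X) &= c_2(Z)-\gamma+L\xi+\xi^2,\\
c_3(X) &= \bigl(c_3(Z)-L\,c_2(Z)+L\gamma\bigr)+(2\gamma-L^2)\xi-L\xi^2.
\end{align*}
We multiply $c_3(X)$ by the class $\gamma+L\xi+\xi^2$ of $X$. Using
$L.c_2(Z)=24$ and $\deg \xi^2=2$, we find
$$e(X)=2\bigl(e(Z)-24+2d-L^3\bigr).$$
By the table in Section \ref{sect:curves}, this equals $4N-84$ in both cases.
Hence $h^{2,1}(X)=3-e(X)/2=45-2N$. This completes the proof of Theorem
\ref{thm:main}. \qed

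\begin{remark}\label{rem:limit}
Other Fano threefolds of Picard number one do not give a larger $N$ by this
method. If $L=ih$, the global generation of $I_C \otimes L$ forces
$(L-f)^2=L^3-2iN \geq 0$ on an anticanonical surface through $C$. By the
classification \cite{IP}, the largest value of $L^3/2i$ is $11$, and it is
attained only in genus $12$.
\end{remark}

\appendix
\section{Two binary quadratic forms}

We prove here the properties of the lattice $\Lambda$ that were used in
Proposition \ref{prop:K3}.

\begin{lemma}\label{lem:lattice}
Let $7 \leq N \leq 11$, and let $\Lambda$ be the even lattice with basis $a,q,f$
and Gram matrix (\ref{eq:gram}).
\begin{enumerate}
\item The lattice $\Lambda$ has signature $(1,2)$.
\item If $D \in \Lambda$ satisfies $D^2 \geq -2$ and $0 \leq a.D \leq 3$, then
$D=0$.
\item There is no $D \in \Lambda$ with $D^2=-2$ and $(a+q).D=0$.
\end{enumerate}
\end{lemma}
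\begin{proof}
(1) For $D=xa+yq+zf$, the integer $\varphi(D):=(a.D)^2-6D^2$ does not depend on
$x$, and
\begin{align*}
\varphi(D) &= 48y^2+12(N-3)yz+(N-2)^2z^2\\
&= \tfrac{3}{4}\bigl(8y+(N-3)z\bigr)^2+\tfrac{1}{4}(N^2+2N-11)z^2.
\end{align*}
This form in $(y,z)$ is positive definite, so $a^{\perp}$ is negative definite.

(2) We claim that $\varphi(D) \geq 22$ whenever $(y,z) \neq (0,0)$. If $z=0$,
then $\varphi(D) \geq 48$. If $|z| \geq 2$, then
$\varphi(D) \geq N^2+2N-11 \geq 52$. Suppose that $|z|=1$. For $N=7$ we have
$|8y \pm 4| \geq 4$ and $\varphi(D) \geq 25$. For $N=8$ we have
$|8y \pm 5| \geq 3$ and $\varphi(D) \geq 24$. For $N \geq 9$ the second summand
alone is at least $22$. Now the assumptions on $D$ give
$\varphi(D) \leq 9+12=21$. So $D=xa$, and $0 \leq 6x \leq 3$ forces $x=0$.

(3) Set $b:=a+q$. We have $b^2=16$, $b.q=4$ and $b.f=N-1$, and $b,q,f$ is a
basis of $\Lambda$. For $D=xb+yq+zf$ we get
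$$(b.D)^2-16D^2=48y^2+8(N-5)yz+(N-1)^2z^2.$$
Let $\mu:=\min\{48,(N-1)^2\}$, so that $\mu \geq 36$. In our range we have
$0<8(N-5) \leq \mu$. The right hand side is therefore at least
$\mu(y^2-|yz|+z^2)$, and it is either $0$ or at least $36$. A class with
$D^2=-2$ and $b.D=0$ would give the value $32$.
\end{proof}

\end{document}
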